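\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Kin}{\mathcal{K}}

\title{\bf Constraining Amplitudes by Gauge Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use invariant theory and combinatorics to determine how far gauge invariance and power counting fix the scattering of $n$ gluons or gravitons in general dimension. We prove that the gauge-invariant gluon structures with a contraction of two polarisations in every term have a basis of $(n-3)!$ Yang--Mills tree amplitudes. This was conjectured by Barreiro, Boels and Medina and had been checked for $n\le 8$. We then prove the conjecture of Arkani-Hamed, Rodina and Trnka that the gluon ansatz with $n-3$ arbitrary poles, with neither locality nor an ordering assumed, has exactly $(n-2)!$ independent solutions. For gravitons both conjectures turn out to be false. Products of Yang--Mills amplitudes fail to span for every $n\ge 8$. For every $n\ge 15$, gauge invariance, power counting and the number of poles do not single out the Einstein amplitude, even if Bose symmetry and simple poles are imposed.
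\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A scattering amplitude of $n$ gluons or gravitons is a function of null momenta $p_i$, which sum to zero, and of polarisation vectors $\epsilon_i$. It is linear in each $\epsilon_i$ for gluons and quadratic for gravitons, and it is invariant under the gauge transformations
\begin{equation}\label{eq:gauge}
\epsilon_i\mapsto \epsilon_i+\alpha_ip_i .
\end{equation}
At tree level, power counting gives one more condition. Every term of a Yang--Mills amplitude contains a factor $\epsilon_i\cdot\epsilon_j$, and every term of an Einstein amplitude contains two. This paper is about two conjectures which say that these properties come close to characterising the amplitudes.

\medskip

The first conjecture allows arbitrary functions of the Mandelstam invariants as coefficients. Barreiro and Medina \cite{BaM} and Boels and Medina \cite{BoM} solved the resulting linear equations for gluons. For $n=4,\dots,8$ the solution spaces have dimensions $1,2,6,24,120$, and the conjecture is that $(n-3)!$ Yang--Mills amplitudes always form a basis. Feng, Li and Huang \cite{FLH} found the dimension for all $n$ when power counting is dropped, and noted that the surjectivity on which their method rests fails when it is imposed. For gravitons, Boels and Medina conjectured that products of two Yang--Mills amplitudes span the solutions, and verified this for $n=4,5$.

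\medskip

The second conjecture is due to Arkani-Hamed, Rodina and Trnka \cite{ART}. Here each term has $n-3$ propagator poles, which may overlap or repeat and need not come from a Feynman graph. They conjectured that gauge invariance leaves $(n-2)!$ solutions for gluons and only the Einstein amplitude for gravitons, so that locality is a consequence of gauge invariance. Rodina \cite{Rod} gave soft-limit arguments for gluons with a fixed cyclic ordering and for gravitons. Recently Rodina, Sellaroli and Ni \cite{RSN} derived locality at all multiplicities for ordered $\mathrm{Tr}(\phi^3)$ amplitudes from a different principle, hidden zeros. We know of no earlier proof for gluons without an ordering.

\medskip

Our point of departure is the work of Borovik, de Korte, Meurrens and Pavlov \cite{BKMP} on conformal correlators. They treat transversality as an action of the unipotent group $\mathbb G_a^n$ on a multigraded ring of scalar products, and count structures by means of its invariants. The transformations \eqref{eq:gauge} are the same action, restricted to the locus where momentum is conserved. Power counting asks which invariants lie in a power of the ideal generated by the $\epsilon_i\cdot\epsilon_j$. This ideal is not stable under the group, and that is what makes the condition strong.

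\medskip

We show that a gluon invariant in this ideal is determined by coefficients indexed by the spanning trees of a complete graph, and we find linear relations among them. From these relations we deduce the first conjecture in Theorem~\ref{thm:basis} and the second in Theorem~\ref{thm:local}. For gravitons we exhibit a $4\times4$ determinant which is invariant and lies in the ideal without any use of momentum conservation. In Theorems~\ref{thm:grav1} and~\ref{thm:grav2} we use it to disprove both graviton conjectures. The latter theorem also contradicts the non-local uniqueness statement for gravity in \cite{Rod}; Remark~\ref{rem:rodina} identifies the step that fails.

\medskip

\noindent\textbf{Outline.} Section~\ref{sec:setup} fixes the algebraic setting and lists the known facts about tree amplitudes that we use. Section~\ref{sec:trees} introduces the tree coefficients. In Section~\ref{sec:count} we count gluon structures, and in Section~\ref{sec:locality} we derive locality. Section~\ref{sec:gravity} treats gravitons, and Section~\ref{sec:outlook} collects open questions.

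\section{Algebraic and physical setup}\label{sec:setup}

We first describe the ring in which amplitudes live and the subspaces that appear in the conjectures. We then introduce some differential operators. Throughout, $n\ge4$, $m=n-1$ and $[n]=\{1,\dots,n\}$. As in \cite{ART,BoM}, we consider parity even structures in general dimension, so no Gram relations are imposed.

\subsection{Gauge invariants}

For $i\ne j$ we write
\[
s_{ij}=p_i\cdot p_j,\qquad q_{ij}=\epsilon_i\cdot p_j,\qquad r_{ij}=r_{ji}=\epsilon_i\cdot\epsilon_j ,
\]
and we set $p_i^2=\epsilon_i\cdot p_i=\epsilon_i^2=0$. The \emph{kinematic space} $\Kin$ consists of the complex symmetric matrices $(s_{ij})$ with zero diagonal and zero row sums. Equivalently, it has coordinates $s_{ij}$ with $i<j\le m$, subject to the single condition that their sum is zero. Let $K$ be its function field, and put
\[
R=K[q_{ij},r_{ij}]\Big/\Big\langle \sum_{j\neq i} q_{ij} : i\in[n]\Big\rangle,\qquad I=\langle r_{ij}\rangle\subset R .
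\]
This is a polynomial ring over $K$, graded by the degrees in $\epsilon_1,\dots,\epsilon_n$. An element is \emph{multilinear on} $B\subseteq[n]$ if it has degree one in $\epsilon_i$ for $i\in B$ and degree zero otherwise.

The action \eqref{eq:gauge} is generated by the commuting $K$-linear derivations $\delta_i$ with
\[
\delta_iq_{ij}=s_{ij},\qquad \delta_ir_{ij}=q_{ji},
\]
which kill all other generators. An \emph{invariant} is an element killed by every $\delta_i$. Examples are the building blocks of \cite{CPPR}, which we normalise as
\[
H_{ij}=s_{ij}r_{ij}-q_{ij}q_{ji},\qquad V_{i,jk}=s_{ik}q_{ij}-s_{ij}q_{ik}.
\]
For fixed $i$, the $V_{i,jk}$ span the kernel $U_i$ of $\delta_i$ on the $K$-span of the $q_{ij}$, so $\dim U_i=n-3$. The following is the momentum-conserving form of the generation theorem of \cite{BKMP}.

\begin{proposition}\label{prop:blocks}
The ring of invariants is the polynomial ring over $K$ in the $H_{ij}$ and bases of $U_1,\dots,U_n$.
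\end{proposition}

\begin{proof}
Put $t_i=q_{i,i+1}/s_{i,i+1}$, with indices modulo $n$. The listed elements and the $t_i$ arise from free generators of $R$ by an invertible triangular substitution. In these coordinates $\delta_i=\partial/\partial t_i$.
\end{proof}

For $n=4$ this gives $10$ gluon and $56$ graviton structures, in agreement with \cite{BoM}. We now add power counting.

\begin{definition}
Let $\Y_n$ be the $K$-vector space of invariants in $I$ of multidegree $(1,\dots,1)$. Let $\Y_n'\supseteq\Y_n$ be defined in the same way, but without requiring that $\delta_n$ kill its elements. Let $\M_n$ be the space of invariants in $I^2$ of multidegree $(2,\dots,2)$, and let $\Y_n^2\subseteq\M_n$ be the span of the products of two elements of $\Y_n$.
\end{definition}

\subsection{Poles}

For $S\subset[n]$ put $s_S=\sum_{\{i,j\}\subseteq S}s_{ij}=\frac12(\sum_{i\in S}p_i)^2$. Since $s_S=s_{[n]\setminus S}$, the possible poles are indexed by \emph{channels}, that is, by subsets $S\subset[m]$ with $2\le|S|\le m-1$. Two channels are \emph{compatible} if they are nested or disjoint. A compatible family is the set of internal edges of a tree with leaves $1,\dots,n$, so it has at most $n-3$ members. A compatible family $\Gamma$ with $n-3$ members is a \emph{cubic graph}, and we write $d_\Gamma=\prod_{S\in\Gamma}s_S$. It is \emph{planar} for a cyclic ordering of $[n]$ if all its channels are cyclic intervals.

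\begin{definition}[\cite{ART}]
For $\sigma\in\{1,2\}$ and $k\ge0$, let $\A_\sigma(k)$ be the $\C$-span of the fractions
\[
\frac{N}{s_{S_1}\cdots s_{S_k}} ,
\]
where $S_1,\dots,S_k$ are arbitrary channels and $N$ is a complex polynomial in the $s_{ij},q_{ij},r_{ij}$, of degree $\sigma$ in each polarisation and of total degree $\sigma(n-2)$ in the momenta.
\end{definition}

Comparing the two degrees shows that every monomial of $N$ satisfies
\begin{equation}\label{eq:power}
\#\{\text{factors } r\}-\#\{\text{factors } s\}=\sigma .
\end{equation}
In particular $\A_\sigma(k)\subset I^\sigma$.

\subsection{Differential operators}

We use the trace and insertion operators of Cheung, Shen and Wen \cite{CSW}. For distinct indices they are
\[
\tau_{ij}=\frac{\partial}{\partial r_{ij}},\qquad
\partial_i^{uv}=\frac{\partial}{\partial q_{iu}}-\frac{\partial}{\partial q_{iv}} .
\]
These are commuting $K$-linear derivations of $R$, and $\partial_i^{uv}I\subseteq I$. If $q_{iv}$ is eliminated by momentum conservation, the $\partial_i^{uv}$ are the partial derivatives in the remaining $q_{iu}$. Evaluating on generators gives
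\begin{equation}\label{eq:comm}
[\tau_{ij},\delta_l]=0,\qquad
[\partial_i^{uv},\delta_l]=
\begin{cases}
\tau_{iu}, & l=u,\\
-\tau_{iv}, & l=v,\\
0, & \text{otherwise.}
\end{cases}
\end{equation}

Let $A(\alpha)$ denote the colour-ordered Yang--Mills tree amplitude for the ordering $\alpha$. The next theorem contains all the facts about actual amplitudes that we need.

\begin{theorem}\label{thm:known}
With a suitable normalisation, the following hold.
\begin{enumerate}
\item[(1)] (Feynman rules; see \cite{ART}.) The amplitude $A(\alpha)$ is an invariant in $\A_1(n-3)$. It can be written with denominators $d_\Gamma$, where $\Gamma$ is planar for $\alpha$.
\item[(2)] (\cite{CSW,CHY}.) For every ordering $\beta=(\beta_1,\dots,\beta_n)$,
\[
\tau_{\beta_1\beta_n}\prod_{i=2}^{n-1}\partial_{\beta_i}^{\beta_{i-1}\beta_n}\,A(\alpha)=\Phi(\alpha|\beta).
\]
Here the biadjoint amplitude $\Phi(\alpha|\beta)$ is, up to an overall sign, the sum of $1/d_\Gamma$ over the cubic graphs that are planar for both orderings.
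\item[(3)] (\cite{CHY}.) The square matrix $\Phi(1,\alpha,n-1,n\,|\,1,\beta,n,n-1)$ of size $(n-3)!$ is invertible over $K$.
\item[(4)] (\cite{KLT}.) The Einstein tree amplitude is a $K$-linear combination of products $A(\alpha)A(\beta)$.
\end{enumerate}
\end{theorem}

\section{Spanning trees as coordinates}\label{sec:trees}

In this section we attach to each element of $\Y_n'$ one scalar for every spanning tree on $[m]$. We show that these scalars determine the element and satisfy one relation for every spanning forest with two components. Everything rests on the following vanishing lemma. It is a variant of Rodina's statement on invariants without momentum conservation \cite[Section 2.1]{Rod}, and the proof uses \eqref{eq:comm} in a way similar to \cite[Section 3.2]{FLH}.

\begin{lemma}\label{lem:vanish}
Let $f\in I$ be multilinear on a proper subset $B\subsetneq[n]$. If $\delta_lf=0$ for all but at most one $l\in B$, then $f=0$.
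\end{lemma}

\begin{proof}
We use induction on $|B|$. For $|B|\le1$ the ideal $I$ has no non-zero element of this multidegree. Otherwise choose $a\in B$ such that $\delta_lf=0$ for $l\in B\setminus\{a\}$, and choose $b\notin B$. For $j\ne a,b$, the element $\partial_a^{jb}f\in I$ is multilinear on $B\setminus\{a\}$. By \eqref{eq:comm} it is killed by $\delta_l$ for all $l\in B\setminus\{a,j\}$, so it is zero by induction. For $j\in B\setminus\{a\}$ we then get
\[
\tau_{aj}f=\partial_a^{jb}\delta_jf-\delta_j\partial_a^{jb}f=0 .
\]
Thus $f$ does not involve $\epsilon_a$. As it has degree one in $\epsilon_a$, it is zero.
\end{proof}

For distinct $i,j\in[m]$ we abbreviate $\partial_{ij}=\partial_i^{jn}$, and we picture this operator as an arrow $i\to j$.

\begin{corollary}\label{cor:cycle}
\begin{enumerate}
\item[(1)] If $A\in\Y_n'$ and $i_1,\dots,i_k\in[m]$ are distinct, with $k\ge2$, then $\partial_{i_1i_2}\partial_{i_2i_3}\cdots\partial_{i_ki_1}A=0$.
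\item[(2)] If $A\in\Y_n$ and $i,j,v\in[n]$ are distinct, then $\partial_i^{jv}\partial_j^{iv}A=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each expression lies in $I$ and is multilinear on a proper subset $B$. By \eqref{eq:comm} it is killed by $\delta_l$ for all $l\in B$, except possibly $l=n$ in (1) and $l=v$ in (2). Apply Lemma~\ref{lem:vanish}.
\end{proof}

Let $T$ be a tree whose vertex set is a subset of $[m]$, and let $h$ be a vertex. Orient all edges towards $h$, and let $D_{T,h}$ be the product of the operators $\partial_{ij}$ over the arrows $i\to j$. A \emph{colouring} of $T$ is a function $\chi$ from its vertices to $\{\pm1\}$ that takes opposite values on adjacent vertices.

\begin{lemma}\label{lem:alt}
Let $\chi$ be a colouring of $T$. If $\delta_hf=0$ for every vertex $h$ of $T$, then
\[
\sum_{h\in T}\chi(h)\,\delta_hD_{T,h}f=0 .
\]
\end{lemma}

\begin{proof}
For an edge $e$, let $D_{T,e}$ be the product of the $\partial_{ij}$ over the other edges, oriented towards $e$. The factors of $D_{T,h}$ that do not commute with $\delta_h$ are the $\partial_{ih}$ with $i$ adjacent to $h$. Hence \eqref{eq:comm} gives
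\[
\delta_hD_{T,h}f=-\sum_{e\ni h}\tau_eD_{T,e}f .
\]
In the alternating sum every edge occurs twice, with opposite signs.
\end{proof}

Now let $A\in\Y_n'$ and let $T$ be a spanning tree on $[m]$. The element $D_{T,h}A$ lies in $I$ and is multilinear on $\{h,n\}$. Therefore
\[
D_{T,h}A=c_h(T)\,r_{hn}\qquad\text{for some } c_h(T)\in K .
\]
We call $c(T):=c_1(T)$ the \emph{tree coefficients} of $A$.

\begin{proposition}\label{prop:inj}
An element of $\Y_n'$ is determined by its tree coefficients.
\end{proposition}

\begin{proof}
Suppose that all tree coefficients of $A$ vanish. Lemma~\ref{lem:alt} gives
\[
\sum_{h=1}^m\chi(h)c_h(T)\,q_{nh}=0
\]
for every spanning tree $T$. The only linear relation among the $q_{nh}$ is that their sum is zero. So $\chi(h)c_h(T)$ does not depend on $h$, and all $c_h(T)$ vanish.

Fix $h\in[m]$. The element $\tau_{hn}A$ is multilinear on $[m]\setminus\{h\}$ and is killed by $\delta_1,\dots,\delta_m$. Eliminate the variables $q_{in}$. For a map $\phi\colon[m]\setminus\{h\}\to[m]$ without fixed points, the coefficient of $\prod_iq_{i\phi(i)}$ in $\tau_{hn}A$ is $\tau_{hn}\prod_i\partial_{i\phi(i)}A$. If the arrows $i\to\phi(i)$ contain a directed cycle, this is zero by Corollary~\ref{cor:cycle}(1). Otherwise they form a tree $T$ oriented towards $h$, and the coefficient is $c_h(T)=0$. Thus $\tau_{hn}A\in I$, and $\tau_{hn}A=0$ by Lemma~\ref{lem:vanish}.

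By \eqref{eq:comm}, each $\partial_n^{uv}A$ is now killed by $\delta_1,\dots,\delta_m$, so it vanishes by Lemma~\ref{lem:vanish}. Hence $A$ does not involve $\epsilon_n$, and $A=0$.
\end{proof}

\begin{proposition}\label{prop:cut}
Let $A\in\Y_n'$. Let $F=T_1\sqcup T_2$ be a spanning forest on $[m]$ with two components, where $1\in T_1$, and let $\chi$ be a colouring of $T_2$. Then
\begin{equation}\label{eq:cut}
\sum_{h\in T_2}\sum_{j\in T_1}\chi(h)\,s_{hj}\,c(F+hj)=0 ,
\end{equation}
where $F+hj$ is the tree obtained by adding the edge $hj$.
\end{proposition}

\begin{proof}
The element $f=\tau_{1n}D_{T_1,1}A$ is multilinear on the vertex set of $T_2$, and $\delta_hf=0$ for $h\in T_2$ by \eqref{eq:comm}. Each $D_{T_2,h}f$ is a linear form in the $q_{hj}$ with $j\in[m]\setminus\{h\}$, whose coefficients are $\partial_{hj}D_{T_2,h}f$. For $j\in T_2$ the arrow $h\to j$ closes a directed cycle, so the coefficient is zero. For $j\in T_1$ it equals $c(F+hj)$. Hence
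\[
\delta_hD_{T_2,h}f=\sum_{j\in T_1}s_{hj}\,c(F+hj),
\]
and the claim follows from Lemma~\ref{lem:alt} applied to $T_2$.
\end{proof}

For Yang--Mills amplitudes, \eqref{eq:cut} is a form of the Bern--Carrasco--Johansson relations \cite{BCJ}; compare the graph-based relations of Hou and Du \cite{HD}. The point here is that it holds for every element of $\Y_n'$.

\begin{example}
Let $n=4$ and $A=A(1,2,3,4)$. There are three trees, and we label them by their edges. Their coefficients are
\[
c(12,23)=\frac1{s_{12}}+\frac1{s_{23}},\qquad c(13,23)=-\frac1{s_{23}},\qquad c(12,13)=\frac1{s_{12}} .
\]
The forest with the single edge $23$ gives $s_{12}\,c(12,23)-s_{13}\,c(13,23)=0$. This holds because $s_{12}+s_{13}+s_{23}=0$.
\end{example}

\section{Counting gluon structures}\label{sec:count}

We now impose gauge invariance in all $n$ legs and prove the conjecture of \cite{BaM,BoM}.

\begin{theorem}\label{thm:basis}
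For every $n\ge4$ we have $\dim_K\Y_n=(n-3)!$. The amplitudes $A(1,\alpha,n-1,n)$ form a basis, where $\alpha$ runs over the orderings of $\{2,\dots,n-2\}$.
\end{theorem}

Orient every spanning tree towards the vertex $1$. We call it \emph{increasing} if $j<i$ for every arrow $i\to j$. There are $(m-1)!$ increasing trees.

\begin{lemma}\label{lem:straight}
For $A\in\Y_n$, every tree coefficient is an integer linear combination of the coefficients of increasing trees. The integers can be chosen independently of $A$.
\end{lemma}

\begin{proof}
For distinct $i,j,v\in[m]$, Corollary~\ref{cor:cycle} says that both $(\partial_{ij}-\partial_{iv})(\partial_{ji}-\partial_{jv})$ and $\partial_{ij}\partial_{ji}$ kill $A$. This gives a three-term relation of the kind found by Arnold \cite{Arn}:
\begin{equation}\label{eq:arnold}
\partial_{ij}\partial_{jv}A=\partial_{iv}\partial_{jv}A-\partial_{ji}\partial_{iv}A .
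\end{equation}
Suppose $T$ is not increasing, and choose an arrow $i\to j$ with $i<j$ and $j$ maximal. Then $j\ne1$, and the arrow $j\to v$ leaving $j$ has $v<j$. By \eqref{eq:arnold}, $c(T)=c(T')-c(T'')$, where $T'$ and $T''$ are obtained from $T$ by replacing the edge $ij$, respectively $jv$, by the edge $iv$. Both replacements lower the sum, over all edges, of the larger endpoint. So the process terminates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
By Theorem~\ref{thm:known}(1)--(3), the listed amplitudes lie in $\Y_n$ and are linearly independent over $K$. It remains to show that $\dim\Y_n\le(m-2)!$.

By Proposition~\ref{prop:inj} and Lemma~\ref{lem:straight}, the coefficients of increasing trees embed $\Y_n$ in $K^{(m-1)!}$. In exactly $(m-2)!$ increasing trees, no vertex $a\ge3$ is adjacent to $1$. For each of the other increasing trees $T$, choose such a vertex $a$ and delete the edge $a1$. Write down \eqref{eq:cut} for the resulting forest, and rewrite its non-increasing trees by Lemma~\ref{lem:straight}. This gives a linear form $L_T$ on $K^{(m-1)!}$ that vanishes on $\Y_n$. Its coefficients are linear functions on $\Kin$.

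We claim that the $L_T$ are linearly independent over $K$. It suffices to check this at one point of $\Kin$. Consider the curve
\[
s_{1h}=t^h\quad(3\le h\le m),\qquad s_{12}=-\sum_{h=3}^mt^h,\qquad s_{ij}=0\quad(2\le i<j\le m).
\]
Since $T$ is increasing, $a$ is the smallest vertex of the component $T_2$. So along this curve $t^{-a}L_T$ tends to the coordinate $\pm c(T)$ as $t\to0$. These limits are independent, and hence so are the $L_T$ for small $t\ne0$. We have found $(m-1)!-(m-2)!$ independent equations for $\Y_n$, which proves the bound.
\end{proof}

\begin{remark}
The conditions defining $\Y_n$ are linear over $K$. The same basis therefore works over any larger field of coefficients, such as the meromorphic functions on $\Kin$. As anticipated in \cite{BaM}, the existence of an expansion of superstring disk amplitudes in Yang--Mills amplitudes \cite{MSS} thus follows from gauge invariance and the absence of terms $(\epsilon\cdot p)^n$.
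\end{remark}

The theorem also has a consequence for gravity, provided one uses two sets of polarisations $\epsilon_i,\tilde\epsilon_i$ and forbids all contractions $\epsilon_i\cdot\tilde\epsilon_j$. Such functions are elements of $R\otimes_KR$.

\begin{corollary}\label{cor:double}
Let $M\in R\otimes_KR$ be multilinear and gauge invariant in all $2n$ polarisations. If every term of $M$ contains at least two contractions of polarisations, then $M\in\Y_n\otimes_K\Y_n$. Hence such functions form a space of dimension $((n-3)!)^2$.
\end{corollary}

\begin{proof}
We have $M\in\mathcal G\otimes_K\mathcal G$, where $\mathcal G$ is the space of multilinear invariants. Extend a basis of $\Y_n$ to a basis of $\mathcal G$, and grade by the number of factors $r_{ij}$. The degree zero parts of the added vectors are independent, by the definition of $\Y_n$. The degree one parts of the vectors in $\Y_n$ are independent, by Proposition~\ref{prop:inj}. The vanishing of $M$ in degree zero therefore removes the products of two added vectors. Its vanishing in degree one then removes the mixed products.
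\end{proof}

\section{Locality from gauge invariance}\label{sec:locality}

In this section the coefficients are no longer arbitrary elements of $K$. We prove the gluon conjecture of \cite{ART} with all channels allowed and with gauge invariance required in only $n-1$ legs.

\begin{theorem}\label{thm:local}
Let $A\in\A_1(k)$ satisfy $\delta_1A=\dots=\delta_{n-1}A=0$. If $k<n-3$, then $A=0$. For $k=n-3$, the solutions form a $\C$-vector space of dimension $(n-2)!$. The amplitudes $A(1,\alpha,n)$ form a basis, where $\alpha$ runs over the orderings of $\{2,\dots,n-1\}$.
\end{theorem}

We first assemble the tree coefficients into one object. Let $E$ be the complex vector space with basis $e_{ij}=e_{ji}$, for $i\ne j$ in $[m]$. We regard $e_{ij}$ as the linear form $s\mapsto s_{ij}$ on arrays $(s_{ij})_{i<j\le m}$. Put
\[
\ell_S=\sum_{\{i,j\}\subseteq S}e_{ij},\qquad \ell=\ell_{[m]},
\]
so that $\Kin=\ell^\perp$ and $\ell_S(s)=s_S$. For a spanning tree $T$ with arrows $i\to\phi(i)$ towards $1$, let $\omega(T)=e_{2\phi(2)}\wedge\dots\wedge e_{m\phi(m)}$. To $A\in\Y_n'$ we associate
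\[
\gamma=\sum_Tc(T)\,\omega(T),
\]
a rational function on $\Kin$ with values in $\bigwedge^{n-2}E$. We write $\iota_s$ for contraction with $s\in E^*$.

\begin{lemma}\label{lem:proj}
We have $\iota_s\gamma(s)=0$.
\end{lemma}

\begin{proof}
The contraction is a combination of the wedge products $\eta_F$ of the edges of two-component forests $F=T_1\sqcup T_2$, with $1\in T_1$. For $h\in T_2$ and $j\in T_1$ we have $\omega(F+hj)=\pm e_{hj}\wedge\eta_F$, and the sign does not depend on $j$. If $h$ is replaced by a neighbour $h'$, the factors in the positions $h,h'$ change from $(e_{hj},e_{hh'})$ to $(e_{hh'},e_{h'j})$, and the others stay the same. So the sign is a colouring of $T_2$, and the coefficient of $\eta_F$ is the left side of \eqref{eq:cut}.
\end{proof}

Lemma~\ref{lem:proj} is the projectivity condition on scattering forms of Arkani-Hamed, Bai, He and Yan \cite{ABHY}. They start from a sum over cubic graphs and show that projectivity gives the Jacobi identities, as in Step~3 below. Our task is to show that no other terms can occur.

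To separate poles we use the following limit. Let $X\subseteq E$ be a subspace containing $\ell$, and let $z\in X^\perp$ and $y\in\Kin$ be general. Then $s_S(z)=0$ exactly when $\ell_S\in X$, and so
\begin{equation}\label{eq:limit}
\lim_{t\to0}\frac{t^k}{(s_{S_1}\cdots s_{S_k})(z+ty)}=
\begin{cases}
\dfrac1{(s_{S_1}\cdots s_{S_k})(y)}, & \ell_{S_1},\dots,\ell_{S_k}\in X,\\[8pt]
0, & \text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:laminar}
For a compatible family $\Delta$, the vectors $\ell$ and $\ell_S$ with $S\in\Delta$ are linearly independent. Their span $X_\Delta$ determines $\Delta$.
\end{lemma}

\begin{proof}
Send each pair $\{i,j\}$ to the smallest member of $\Delta\cup\{[m]\}$ containing it. Every member is split into at least two \emph{blocks}, namely the maximal members properly contained in it and the remaining singletons. So every fibre of this map is non-empty, and each member is the union of the pairs in its fibre. The vectors $\ell,\ell_S$ are related to the indicator vectors of the fibres by a unitriangular matrix. Hence they are independent, and $X_\Delta$ consists of the vectors that are constant on fibres. This space determines the fibres, and thus $\Delta$.
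\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $k\le n-3$. By \eqref{eq:power} we have $A\in\Y_n'$, and the numerator monomials with one factor $r$ contain no factor $s$. Thus $\gamma$ is a sum of terms $v/(s_{S_1}\cdots s_{S_k})$ with constant vectors $v$. Group them according to the span $X$ of $\ell,\ell_{S_1},\dots,\ell_{S_k}$, and write $\gamma=\sum_X\gamma_X$. Note that $\dim X\le k+1\le n-2$.

\smallskip
\emph{Step 1: the poles are independent.} Fix $X$. By \eqref{eq:limit},
\begin{equation}\label{eq:lead}
\lim_{t\to0}t^k\gamma(z+ty)=\sum_{X'\subseteq X}\gamma_{X'}(y).
\end{equation}
By Lemma~\ref{lem:proj}, this vector is killed by $\iota_z$. It does not depend on $z$, so it is killed by all of $X^\perp$ and therefore lies in $\bigwedge^{n-2}X$. Induction on $\dim X$ shows that $\gamma_X=0$ whenever $\dim X<n-2$. If $k<n-3$, this gives $\gamma=0$, and $A=0$ by Proposition~\ref{prop:inj}. From now on $k=n-3$.

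\smallskip
\emph{Step 2: the poles are compatible.} Suppose $\gamma_X\neq0$. Then $\dim X=n-2$, and the right side of \eqref{eq:lead} is $\gamma_X(y)$, which spans the line $\bigwedge^{n-2}X$. The left side lies in the span of the $\omega(T)$. Hence the non-zero Pl\"ucker coordinates of $X$ are indexed by spanning trees.

Assume that $\ell_S,\ell_{S'}\in X$ for incompatible channels $S,S'$. Choose $i\in S\setminus S'$, $j\in S\cap S'$ and $l\in S'\setminus S$. The projection to the coordinates $ij,jl,il$ sends
\[
\ell_S\mapsto(1,0,0),\qquad \ell_{S'}\mapsto(0,1,0),\qquad \ell\mapsto(1,1,1).
\]
These three coordinates are therefore independent on $X$, and they extend to a set of $n-2$ coordinates that are independent on $X$. This is a non-zero Pl\"ucker coordinate whose index set contains a triangle, a contradiction.

So the channels with $\ell_S\in X$ are compatible. There are at least $n-3$ of them, hence they form a cubic graph $\Gamma$, and every term of $\gamma_X$ has denominator $d_\Gamma$. After ordering the channels of each cubic graph, we obtain
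\begin{equation}\label{eq:form}
\gamma=\sum_\Gamma\lambda_\Gamma\;\ell\wedge\bigwedge_{S\in\Gamma}\frac{\ell_S}{s_S},\qquad\lambda_\Gamma\in\C .
\end{equation}

\smallskip
\emph{Step 3: Jacobi identities.} Let $\Delta$ be a compatible family with $n-4$ members. Exactly one member of $\Delta\cup\{[m]\}$ has three blocks $B_1,B_2,B_3$, and the others have two. So $\Delta$ lies in three cubic graphs, obtained by adding one of the sets $B_i\cup B_j$. Contracting \eqref{eq:form} with $s$ gives
\[
0=\sum_\Delta J_\Delta\;\ell\wedge\bigwedge_{S\in\Delta}\frac{\ell_S}{s_S},\qquad J_\Delta=\sum_{\Gamma\supset\Delta}\pm\lambda_\Gamma .
\]
By Lemma~\ref{lem:laminar}, each wedge product here is non-zero, and the limit \eqref{eq:limit} for $X_\Delta$ isolates the summand $\Delta$. Hence $J_\Delta=0$.

We now reduce to the graphs of Del Duca, Dixon and Maltoni \cite{DDM}. Suppose $\Gamma$ has a channel not containing $1$, and remove a maximal such channel $B_2\cup B_3$. By maximality the third block $B_1$ contains $1$. The relation $J_\Delta=0$ then expresses $\lambda_\Gamma$ through two graphs with fewer channels not containing $1$. Consequently $\gamma$, and with it $A$, is determined by the $\lambda_\Gamma$ for which all channels contain $1$. Such a graph consists of the initial segments of an ordering $(1,\beta)$ of $[m]$, and we denote it by $\Gamma_\beta$. There are $(n-2)!$ of them, so the solution space has dimension at most $(n-2)!$.

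\smallskip
\emph{Step 4: the bound is attained.} The amplitudes $A(1,\alpha,n)$ are solutions. The functions $1/d_\Gamma$ are linearly independent over $\C$, by \eqref{eq:limit} and Lemma~\ref{lem:laminar}. The graph $\Gamma_\beta$ is planar for $(1,\alpha,n)$ exactly when $\alpha=\beta$. So $1/d_{\Gamma_\beta}$ occurs in $\Phi(1,\alpha,n|1,\beta,n)$ exactly when $\alpha=\beta$. By Theorem~\ref{thm:known}(2), the $A(1,\alpha,n)$ are linearly independent over $\C$.
\end{proof}

\begin{remark}
If only channels that are intervals of $(1,\dots,n)$ are allowed, then only planar graphs occur in \eqref{eq:form}, and just one of them has the form $\Gamma_\beta$. The solution is then a multiple of $A(1,\dots,n)$. This is the ordered case treated in \cite{Rod}.
\end{remark}

\section{Graviton structures}\label{sec:gravity}

Boels and Medina \cite{BoM} conjectured that $\M_n=\Y_n^2$, so that $\dim\M_n\le\binom{(n-3)!+1}{2}$. Arkani-Hamed, Rodina and Trnka \cite{ART} conjectured that $\A_2(k)$ contains no non-zero invariant for $k<n-3$, and only multiples of the Einstein amplitude for $k=n-3$. The two theorems of this section refute all of these statements.

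\begin{theorem}\label{thm:grav1}
For every $n\ge8$ we have $\M_n\ne\Y_n^2$ and
\[
\dim_K\M_n\ge\binom{n-2}{2}^{n-7}.
\]
As $n\to\infty$, this exceeds the conjectured upper bound by a factor $(e^2/2)^{n-o(n)}$.
\end{theorem}

\begin{theorem}\label{thm:grav2}
Let $n\ge15$ and $12\le k\le n-3$. Then $\A_2(k)$ contains an invariant that is symmetric under all permutations of the particles, has only simple poles, and does not lie in $\Y_n^2$. In particular, it is not a multiple of the Einstein amplitude.
\end{theorem}

We will use the following observation several times. If $B\subset[n]$ omits at least three labels, then the $s_{ij},q_{ij},r_{ij}$ with $i,j\in B$ are algebraically independent over $\C$. This is clear for the $q_{ij}$ and $r_{ij}$. The linear relations among the $s_{ij}$ are $\sum_{i<j}(a_i+a_j)s_{ij}=0$. If such a relation involves only pairs in $B$, then $a_i=0$ for three omitted labels, and hence for all $i$.

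\subsection{A determinantal invariant}

For distinct labels $a,b,c,d,e$ we define
\[
\Theta_{ab|cde}=\det\begin{pmatrix} w_0\\ w_c\\ w_d\\ w_e\end{pmatrix},
\]
where $w_0=(s_{ab},\,q_{ab},\,q_{ba},\,r_{ab})$ and, for $i\in\{c,d,e\}$,
\[
w_i=\big(s_{ai}q_{ib}-q_{ia}s_{bi},\;\; q_{ai}q_{ib}-r_{ai}s_{bi},\;\; s_{ai}r_{bi}-q_{ia}q_{bi},\;\; q_{ai}r_{bi}-r_{ai}q_{bi}\big).
\]
The rows record the values of the metric and of the field strengths $p_i\wedge\epsilon_i$ on the four pairs $(p_a,p_b)$, $(\epsilon_a,p_b)$, $(p_a,\epsilon_b)$, $(\epsilon_a,\epsilon_b)$. Seven Mandelstam invariants occur, namely $s_{ab}$ and the $s_{ai},s_{bi}$.

\begin{lemma}\label{lem:theta}
Let $n\ge8$. The element $\Theta=\Theta_{ab|cde}$ has the following properties.
\begin{enumerate}
\item[(1)] It is an invariant. It has degree two in $\epsilon_a,\epsilon_b$, degree one in $\epsilon_c,\epsilon_d,\epsilon_e$, and degree seven in the momenta.
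\item[(2)] Every monomial contains a factor $r$ and one of the seven Mandelstam invariants.
\item[(3)] It is symmetric in $a,b$ and alternating in $c,d,e$.
\item[(4)] It remains non-zero when all of the seven invariants except $s_{ac}$ are set to zero. Moreover $\partial\Theta/\partial q_{ea}\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the columns $C_1,\dots,C_4$. The derivation $\delta_a$ sends them to $0,C_1,0,C_3$, and $\delta_b$ sends them to $0,0,C_1,C_2$. All other $\delta_i$ kill every entry. This proves invariance, and the degrees can be read off the matrix. For (2), every monomial in $C_4$ contains a factor $r$, and every monomial in $C_1$ contains a factor $s$. For (3), exchanging $a$ and $b$ swaps $C_2$ with $C_3$ and changes the sign of three rows, while permuting $c,d,e$ permutes rows. After the specialisation in (4), the coefficient of $r_{ab}$ is
\[
s_{ac}\,q_{cb}\,\big(q_{ad}q_{db}q_{be}q_{ea}-q_{ae}q_{eb}q_{bd}q_{da}\big).
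\]
The variables in $\Theta$ are algebraically independent, so both claims in (4) follow.
\end{proof}

We also need a test for membership in $\Y_n^2$.

\begin{lemma}\label{lem:test}
For distinct $i,j,v$, the operator $\mathcal D_{i,j,v}=(\partial_i^{jv})^2\,\partial_j^{iv}$ kills $\Y_n^2$.
\end{lemma}

\begin{proof}
For $A,A'\in\Y_n$, multilinearity gives $(\partial_i^{jv})^2(AA')=2(\partial_i^{jv}A)(\partial_i^{jv}A')$. Both factors are killed by $\partial_j^{iv}$, by Corollary~\ref{cor:cycle}(2).
\end{proof}

\subsection{The counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:grav1}]
Let $W=\prod_{i=9}^nV_{i,12}^2$ and
\[
M=\Theta_{12|567}\,\Theta_{34|568}\,H_{78}\,W .
\]
By Lemma~\ref{lem:theta}(1),(2) we have $M\in\M_n$. We apply $\mathcal D_{7,8,1}$, which involves derivatives in $q_{78},q_{71},q_{87},q_{81}$. The variables $q_{78},q_{87}$ occur only in $H_{78}$, the variable $q_{71}$ occurs only in the first factor, and $q_{81}$ does not occur. Hence
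\[
\mathcal D_{7,8,1}M=2\,\frac{\partial\Theta_{12|567}}{\partial q_{71}}\,\Theta_{34|568}\,W\neq0
\]
by Lemma~\ref{lem:theta}(4). Lemma~\ref{lem:test} shows that $M\notin\Y_n^2$.

By Proposition~\ref{prop:blocks}, the space $\bigotimes_{i=8}^n\mathrm{Sym}^2U_i$ embeds in the ring of invariants. Multiplication by $\Theta_{12|567}\Theta_{34|567}$ maps it injectively to $\M_n$. Since $\dim U_i=n-3$, this gives the lower bound. The last statement follows from Stirling's formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grav2}]
Let $G$ be the graph on $\{1,\dots,7\}$ with the fourteen edges $12$, $34$ and $ai$ for $a\le4<i$. It is $4$-regular. Put
\[
\Xi=\frac{\Theta_{12|567}\,\Theta_{34|567}}{\prod_{ij\in G}s_{ij}}\;W,\qquad W=\sum_C\prod_{ij\in C}H_{ij},
\]
where $C$ runs over the Hamiltonian cycles of the complete graph on $\{8,\dots,n\}$. This is an invariant of multidegree $(2,\dots,2)$. By Lemma~\ref{lem:theta}(2), each monomial of either determinant cancels one of the seven poles belonging to that determinant. So $\Xi$ is a sum of terms with twelve distinct poles, all edges of $G$, and with numerators of degree $5+5+2(n-7)=2(n-2)$ in the momenta. That is, $\Xi\in\A_2(12)$.

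Next we symmetrise. The complement of $G$ is the disjoint union of a square and a triangle. So every automorphism of $G$ preserves the set $\{5,6,7\}$ and the pairing $\{12,34\}$. By Lemma~\ref{lem:theta}(3), the image $\pi\Xi$ under a permutation $\pi$ of $[n]$ depends only on the graph $\pi G$. Let $M_0$ be the sum of these images over all distinct graphs $\pi G$. It is a symmetric invariant in $\A_2(12)$.

We claim that $\mathcal D_{8,9,10}M_0\ne0$. Let $G^\circ$ be $G$ without the edges $15$ and $35$. Let $z$ be a general point of $\Kin$ subject to $s_{ij}=0$ for the twelve edges of $G^\circ$, and let $y\in\Kin$ be general. Any set $\{1,\dots,7,i,j\}$ omits at least three labels, so no other $s_{ij}$ vanishes at $z$. The summand $\pi\Xi$ can therefore have a pole of order twelve along $z+ty$ only if $\pi G\supset G^\circ$. In that case $\pi G$ is a $4$-regular graph on $\{1,\dots,7\}$. In $G^\circ$ the vertex $5$ lacks two edges and the vertices $1,3$ lack one each, so $\pi G=G$. Taking limits coefficientwise in the $q_{ij},r_{ij}$, we find
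\[
\lim_{t\to0}t^{12}M_0(z+ty)=\frac{\Theta_{12|567}(z)\,\Theta_{34|567}(z)}{s_{15}(z)\,s_{35}(z)\prod_{ij\in G^\circ}s_{ij}(y)}\;W(z).
\]
The fraction is non-zero by Lemma~\ref{lem:theta}(4). The operator $\mathcal D_{8,9,10}$ commutes with the limit and acts only on $W(z)$. Setting all $r_{ij}$ to zero turns $W(z)$ into $\pm\sum_C\prod_{ij\in C}q_{ij}q_{ji}$. The operator $(\partial_8^{9,10})^2$ selects the cycles in which $8$ is adjacent to both $9$ and $10$. These cycles have length at least eight, so they do not contain the edge $\{9,10\}$, and $\partial_9^{8,10}$ just removes their factor $q_{98}$. The result is a non-empty sum of distinct monomials in independent variables, all with the same non-zero coefficient. This proves the claim, and $M_0\notin\Y_n^2$ by Lemma~\ref{lem:test}.

Finally, let $g$ be the elementary symmetric polynomial of degree $k-12$ in the functions $1/s_S$, where $S$ runs over the three-element subsets of $[n]$. We check that $g\ne0$. The $k-12$ triples $\{1,2,j\}$ with $3\le j\le k-10$, together with any further triple, omit at least three labels. So their invariants can be compared as formal sums of the $s_{ij}$, and no further $s_S$ with $|S|=3$ lies in the span of the $s_{\{1,2,j\}}$. The limit \eqref{eq:limit} therefore isolates a single term of $g$. The product $gM_0$ has all the required properties. The last assertion of the theorem follows from Theorem~\ref{thm:known}(4).
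\end{proof}

\begin{remark}\label{rem:rodina}
The treatment of gravity in \cite[Section 3.2]{Rod} regards a graviton as two gluons. It uses the claim that, without momentum conservation, a polynomial with at most $k$ factors $\epsilon\cdot p$ in each term cannot be gauge invariant in $k+1$ polarisations. This fails when two polarisations share a momentum and all contractions are allowed: $\Theta$ is invariant in seven polarisation factors and has at most five factors $\epsilon\cdot p$ in each term. Our counterexamples use overlapping poles, so they do not contradict the uniqueness of the Einstein amplitude among sums over cubic graphs.
\end{remark}

\section{Conclusions and outlook}\label{sec:outlook}

For gluons, gauge invariance and power counting force an expansion in Yang--Mills tree amplitudes at every multiplicity, and a bound on the number of poles then forces cubic graphs. For gravitons neither implication holds in general. Corollary~\ref{cor:double} shows that the first is restored once two sets of polarisations are kept apart. This separation is therefore an additional input to the double copy, which gauge invariance and power counting do not supply. We end with questions that we have not resolved.

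\begin{enumerate}
\item The equality $\M_n=\Y_n^2$ holds for $n=4,5$ by \cite{BoM} and fails for $n\ge8$. Does it hold for $n=6,7$? For $n=7$ the product $\Theta_{12|567}\Theta_{34|567}$ is a natural test case.
\item What is the smallest $n$ for which $\A_2(n-3)$ contains an invariant that is not a multiple of the Einstein amplitude? We do not claim that $15$ is optimal.
\item What is the dimension of $\M_n$? An answer would require understanding the relations among the building blocks modulo $I$ beyond the multilinear degree.
\item In a fixed spacetime dimension there are Gram relations, as in \cite{BKMP}, and parity odd structures. How do they change Theorems~\ref{thm:basis} and~\ref{thm:local}?
\end{enumerate}

\end{document}
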